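# Quantum fields on non-analytic timelike curves: the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keyl proved that a quantum field satisfying the microlocal spectrum condition can be restricted, with all its derivatives, to any smooth timelike curve $\gamma$. He conjectured that the restricted fields generate all observables localized arbitrarily close to $\gamma$. Strohmaier and Witten proved this for real analytic curves. For analytic spacetimes and states, we prove it whenever, locally,
$$\limsup_{k\to\infty}\frac1k\log\log\big(e+\|\gamma\|_{C^k}\big)<1 .$$
This covers all Gevrey curves and far rougher ones. The threshold is sharp. For an explicit smooth curve with limit superior $1$, the conjecture fails on every bounded subarc, already for the free field in Minkowski space.

## 1. Introduction

### 1.1 Setting

Let $M$ be a connected time-oriented spacetime. Let $\Phi$ be a hermitian scalar field on a Hilbert space $\mathcal H$ with cyclic vector $\Omega$, as in [K, §2]. No field equation is assumed. The vectors
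$$\Psi_n(f_1\otimes\dots\otimes f_n)=\Phi(f_1)\cdots\Phi(f_n)\Omega,\qquad f_j\in C_c^\infty(M),\quad n\ge0,$$
span a dense domain $D_0$, and $\Psi_n$ is an $\mathcal H$-valued distribution on $M^n$.

Let $V$ be the half of the cone of nonzero causal covectors corresponding to positive energy. Let $\mathcal C_n\subset T^*M^n\setminus0$ consist of the covectors $(\xi_1,\dots,\xi_n)$ whose last nonzero component lies in $V$. We consider two hypotheses.

* **(S)** $\mathrm{WF}(\Psi_n)\subset\mathcal C_n$ for all $n$.
* **(A)** The spacetime is real analytic and $\mathrm{WF}_A(\Psi_n)\subset\mathcal C_n$ for all $n$.

Condition (A) implies (S). It is the wave front condition for analytic states of Strohmaier and Witten [SW1, SW2]. The microlocal spectrum condition implies (S), and its analytic version [SVW] implies (A); see §4.1. In particular, (A) holds for quasifree ground and KMS states of the Klein–Gordon field on analytic stationary spacetimes [SVW, §6].

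A *worldline* $\gamma$ is an embedded smooth timelike curve defined on an open interval. Let $\mathfrak D(\gamma)$ be the span of the distributions
$$f\mapsto\int\varphi(s)\,(Pf)(\gamma(s))\,ds,$$
where $\varphi\in C_c^\infty$ and $P$ is a differential operator.

The weak commutant of a family of operators $\Phi(T)$ consists of the bounded operators $X$ with
$$\langle\Phi(\bar T)a,Xb\rangle=\langle a,X\Phi(T)b\rangle\qquad(a,b\in D_0).$$
Following [K], for open $O\subset M$ put
$$\mathcal R(O)=\big(\{\Phi(f):f\in C_c^\infty(O)\}'_w\big)',\qquad \mathcal R(\gamma)=\bigcap_{O\supset\gamma}\mathcal R(O),$$
$$\mathcal R^\infty(\gamma)=\big(\{\Phi(T):T\in\mathfrak D(\gamma)\}'_w\big)'.$$

The *timelike envelope* $\mathcal E(\gamma)$ is the set of points reached by smoothly deforming a compact subarc of $\gamma$ through timelike curves with fixed endpoints. It is an open neighbourhood of $\gamma$.

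### 1.2 Previous results

Borchers [Bor] showed that Wightman fields can be restricted to inertial worldlines. Keyl's main theorem [K, Theorem 5.1] says that, under the microlocal spectrum condition, the operators $\Phi(T)$, $T\in\mathfrak D(\gamma)$, exist on a common invariant domain for all worldlines. He obtained $\mathcal R^\infty(\gamma)\subset\mathcal R(\gamma)$ and conjectured equality for physically realistic models [K, §6]. Witten [W, §3.1] expressed the same expectation.

The strongest results I know are those of Strohmaier and Witten [SW1]. For analytic spacetimes and states they proved the timelike tube theorem, which gives $\mathcal R(\gamma)=\mathcal R(\mathcal E(\gamma))$. The free field had been treated in [St]. They identified this algebra with $\mathcal R^\infty(\gamma)$ when **the curve is real analytic** [SW1, Theorem 6.1].

The underlying question concerns unique continuation. Let $S$ be a submanifold with $\mathrm{WF}(u)\cap N^*S=\emptyset$. Call $u$ *flat* on $S$ if all its derivatives restrict to zero on $S$. Boman [B1] proved that if $S$ is real analytic, $\mathrm{WF}_A(u)\cap N^*S=\emptyset$, and $u$ is flat on $S$, then $u$ vanishes near $S$. He later allowed quasianalytic wave front sets [B2]. Baouendi and Zachmanoglou [BZ] had treated solutions of analytic equations.

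### 1.3 New results

For a smooth map $g$ on an open set $B\subset\mathbb R^d$, put
$$\kappa(g)=\limsup_{k\to\infty}\frac1k\log\log\big(e+\|g\|_{C^k(B)}\big).$$
Let $S$ be a smooth submanifold of a real analytic manifold. Define $\kappa(S,p)$ as the infimum of $\kappa(g)$ over all representations of $S$ near $p$ as a graph $x=g(t)$ in an analytic chart. The condition $\kappa(S,p)<1$ is open in $p\in S$.

All analytic and Gevrey submanifolds have $\kappa=0$. The condition $\kappa<1$ allows $k$-th derivatives as large as $\exp(e^{ck})$, for any $c<1$.

**Theorem 1.**

(a) *Under (S), the operators $\Phi(T)$ exist on a common invariant domain containing $D_0$ for all compactly supported distributions $T$ whose wave front sets contain only spacelike covectors. This includes $\mathfrak D(\gamma)$ for every worldline $\gamma$.*

(b) *Assume (A), and $\kappa(\gamma,p)<1$ for some $p\in\gamma$. Then the vectors $\Phi(T_1)\cdots\Phi(T_n)\Omega$, with $n\geq0$ and $T_j\in\mathfrak D(\gamma)$, span a dense subspace of $\mathcal H$.*

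(c) *Assume (A), and $\kappa(\gamma,p)<1$ for all $p\in\gamma$. Then*
$$\mathcal R^\infty(\gamma)=\mathcal R(\gamma)=\mathcal R(\mathcal E(\gamma)).$$

Part (a) contains Keyl's theorem and is essentially known (compare [SW1, Remark 4.12]). The new content is (b) and (c) for non-analytic curves, together with Theorems 2–4. As in [SW1], the spacetime and the state remain analytic.

For sharpness, define for large $N$
$$\lambda_N=\big\lceil\exp\exp(N/\log N)\big\rceil,\qquad a_{N+1}=(\lambda_N/\lambda_{N+1})^N\,\lambda_{N+1}^{\sqrt N}.$$
For a sufficiently large fixed $N_0$, put
$$g_*(t)=\sum_{N>N_0}a_N\cos\lambda_Nt,\qquad \gamma_*(t)=(t,g_*(t),0,\dots,0).\tag{1}$$

**Theorem 2.** *In Minkowski space of spacetime dimension at least $3$, the curve $\gamma_*$ is a worldline with $\kappa(\gamma_*,p)=1$ at every point. For the free scalar field of any mass $m\ge0$ in the vacuum representation,*
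$$\mathcal R^\infty(\sigma)\subsetneq\mathcal R(\sigma)$$
*for every nonempty bounded open subarc $\sigma$ of $\gamma_*$.*

Thus Keyl's conjecture is false for general smooth curves, and "$<1$" in Theorem 1(c) cannot be replaced by "$\le1$". I do not know whether (b) holds for all smooth worldlines.

These theorems follow from a sharp extension of Boman's theorem and a matching counterexample.

**Theorem 3.** *Let $S$ be a smooth submanifold of a real analytic manifold, and suppose $\kappa(S,p)<1$. If $\mathrm{WF}_A(u)\cap N_p^*S=\emptyset$ and $u$ is flat on $S$ near $p$, then $u=0$ near $p$.*

**Theorem 4.** *Let $m\ge0$, $t_0\in\mathbb R$, $|x_0|<1/2$ and $x_0\ne g_*(t_0)$. There is a real $u\in C^\infty(\mathbb R^3)$ satisfying*
$$(\partial_t^2-\partial_x^2-\partial_y^2+m^2)u=0,\qquad u(t_0,x_0,0)\neq0,$$
*which vanishes to infinite order at every point of $\gamma_*$.*

As in Boman's work, we combine Taylor's formula with test functions having controlled derivatives. The new step is to iterate the expansion through a sequence of analytic approximations to $S$, raising its order slowly. The passage to operator algebras follows the methods of [SVW, SW1].

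## 2. A trace estimate

Use coordinates $(t,x)\in\mathbb R^d\times\mathbb R^n$ with dual variables $\omega=(\tau,\xi)$. Suppose that $(0;0,\xi)\notin\mathrm{WF}_A(u)$ for all $\xi\ne0$.

By [H, Lemma 8.4.4], there are $\delta_0\in(0,1)$, an integer $\nu\ge d+n+1$, and compactly supported distributions $u_r$, $r\ge1$, with the following properties. Each $u_r$ equals $u$ on a fixed neighbourhood of the cube $|t|_\infty,|x|_\infty\le\delta_0$, and
$$\begin{aligned}|\hat u_r(\omega)|&\le C(1+|\omega|)^{\nu-d-n-1}&&\text{for all }\omega,\\ |\hat u_r(\omega)|&\le (Cr)^r(1+|\omega|)^{-r}&&\text{if }|\tau|_\infty\le2\delta_0|\xi|_1 .\end{aligned}\tag{2}$$

Call a smooth map $G:\mathbb R^d\to\mathbb R^n$ *admissible* if $|G|_\infty\le\delta_0$ and $|\partial_iG|_\infty\le\delta_0$ for all $i$. The conormals of its graph lie in the cone in (2). Hence, for $\varphi\in C_c^\infty(\{|t|_\infty<\delta_0\})$, the trace
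$$U_\alpha(G;\varphi)=\big\langle(\partial_x^\alpha u)(t,G(t)),\varphi(t)\big\rangle$$
is defined. Mollification and dominated convergence give, for $r\ge|\alpha|+\nu$,
$$U_\alpha(G;\varphi)=\frac1{(2\pi)^{d+n}}\int(i\xi)^\alpha\hat u_r(\omega)I(\omega)\,d\omega,\qquad I(\omega)=\int e^{i(\tau\cdot t+\xi\cdot G(t))}\varphi(t)\,dt.\tag{3}$$

If $G$ and $G+\Delta$ are admissible and $q\geq1$, expanding $e^{i\xi\cdot\Delta}$ in (3) gives Taylor's formula:
$$\begin{aligned}U_\alpha(G+\Delta;\varphi)={}&\sum_{|\beta|<q}\frac1{\beta!}U_{\alpha+\beta}(G;\Delta^\beta\varphi)\\&+\sum_{|\beta|=q}\frac1{\beta!}\int_0^1q(1-s)^{q-1}U_{\alpha+\beta}(G+s\Delta;\Delta^\beta\varphi)\,ds.\end{aligned}\tag{4}$$

For $\Lambda\ge1$ define
$$\|f\|_{\Lambda,r}=\max_{1\le i\le d}\sum_{l=0}^r\frac{\sup|\partial_i^lf|}{l!\,\Lambda^l}.$$
For vector-valued $f$, also take the maximum over components. This norm is submultiplicative by Leibniz's rule. With $d'\tau=(2\pi)^{-d}d\tau$, Fourier inversion gives
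$$\|f\|_{\Lambda,r}\le e\int\max(1,|\tau|/\Lambda)^r\,|\hat f(\tau)|\,d'\tau.\tag{5}$$

**Lemma 5.** *There is a constant $C_1$, depending only on the constants in (2), with the following property. Let $|\alpha|=R\ge1$ and $r=R+\nu$. If $G$ is admissible and $\|\partial_iG\|_{\Lambda,r}\le\delta_0$ for all $i$, then*
$$|U_\alpha(G;\varphi)|\le C_1^R\,R!\,\Lambda^{r}\|\varphi\|_{\Lambda,r}.$$

*Proof.* The cone in (2) contributes at most $(Cr)^r\sup|\varphi|$ to (3).

Outside that cone, choose $i$ with $|\tau_i|=|\tau|_\infty>2\delta_0|\xi|_1$, and put $v=(\tau_i+\xi\cdot\partial_iG)^{-1}$. A Neumann series gives $\|v\|_{\Lambda,r}\le2/|\tau_i|$.

The norms $N_{h,k}(f)=\sum_{l\le k}h^l\sup|\partial_i^lf|/l!$ are submultiplicative. For $0\le h'<h$ they satisfy
$$N_{h',k-1}(\partial_if)\le (h-h')^{-1}N_{h,k}(f),$$
because $l(h')^{l-1}(h-h')\le h^l$.

Integrate by parts $r$ times in $I$. Up to a factor of modulus one, each step replaces the amplitude $f$ by $\partial_i(vf)$. Start with $h=1/\Lambda$ and decrease $h$ by $1/(r\Lambda)$ at each step. This gives
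$$|I(\omega)|\le C(2r\Lambda/|\tau_i|)^r\|\varphi\|_{\Lambda,r}.$$
Also $|I|\le C\sup|\varphi|$, and $|\omega|\le C|\tau_i|$ outside the cone. So there
$$|I(\omega)|\le(Cr\Lambda)^r(1+|\omega|)^{-r}\|\varphi\|_{\Lambda,r}.$$
Insert this and the first bound of (2) into (3). The result follows from $(C(R+\nu))^{R+\nu}\le C_1^RR!$. ∎

## 3. Proof of Theorem 3

**Step 1: normalization.** After a translation and a linear shear, $p=0$ and $S$ is the graph $x=g(t)$, with $g(0)=0$, $g'(0)=0$ and $\kappa(g)<1$. Section 2 then applies.

Replace $g$ by $\chi(t/\delta)g(t)$, where $\chi$ is a compactly supported Gevrey function equal to $1$ on $|t|_\infty\le1$. This does not increase $\kappa(g)$. The new function has the form $\delta^2h_\delta(t/\delta)$, with $h_\delta$ bounded in $C_c^\infty$ as $\delta\to0$. For small $\delta<\delta_0$ we therefore have
$$\int(1+|\tau|)|\hat g|\,d'\tau\le\delta_0/4,\tag{6}$$
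$$U_\alpha(g;\varphi)=0\quad\text{for all }\alpha\text{ and all }\varphi\in C_c^\infty(\{|t|_\infty<\delta\}).\tag{7}$$

**Step 2: analytic approximations.** Write $\kappa=\kappa(g)$ and fix $c\in(\kappa,1)$. Since $(A-1)/\log A\to1$ as $A\downarrow1$, we can fix $A>1$ and $b$ with
$$\frac{\kappa}{\log A}<b<\frac c{A-1}.\tag{8}$$
Put $\varepsilon_j=\exp(-A^j)$ and $\Lambda_j=\exp(bA^j/j)$. For all large $j$, the sequence $\Lambda_j$ increases and
$$\int_{|\tau|>\Lambda_j}|\hat g|\,d'\tau\le\varepsilon_j.\tag{9}$$

Indeed, for $k>d$ this integral is at most $C^k\|g\|_{C^k}\Lambda_j^{d-k}$. Choose $\vartheta>1/b$ with $\kappa\vartheta<\log A$, and take $k=\lfloor\vartheta j\rfloor$. Then $C^k\|g\|_{C^k}\le\exp(o(A^j))$, whereas $(k-d)\log\Lambda_j=(b\vartheta+o(1))A^j$. This proves (9).

Define $g_j$ by $\hat g_j=1_{\{|\tau|\le\Lambda_j\}}\hat g$. Fix a large integer $j_0$. All largeness conditions on $j_0$ will be independent of the objects $z,\psi,L,J$ introduced below. We claim that
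$$U_0(g_{j_0}+z;\psi)=0\quad\text{if }|z|_\infty<2\varepsilon_{j_0},\quad\psi\in C_c^\infty(\{|t|_\infty<\delta/2\}).\tag{10}$$

Integrating (10) against test functions of $z$ shows that $u=0$ on
$$\{|t|_\infty<\delta/2,\ |x-g_{j_0}(t)|_\infty<2\varepsilon_{j_0}\}.$$
This open set contains $0$ by (9). It remains to prove (10), and we may assume $|\psi|\le1$.

**Step 3: orders and test functions.** For an integer $L\ge1$, put
$$K_j=Lj^c,\qquad R_j=\lceil K_j\rceil,\qquad r_j=R_j+\nu,\qquad\|\cdot\|_j=\|\cdot\|_{\Lambda_{j+1},r_j}.$$

Let $s_k=\delta L/(2(L+k)^2)$ for $k\ge1$. Let $\psi_L$ be the convolution of $\psi$ with all the uniform probability densities on the cubes $[-s_k,s_k]^d$, as in [H, §1.3]. We have $\sum s_k\le\delta/2$, and $\sum s_k^2\to0$ as $L\to\infty$. Thus $\psi_L\to\psi$ in $C_c^\infty(\{|t|_\infty<\delta\})$.

Put one derivative on each of the first $l$ densities. For $j\ge j_0$ and $l\le r_j\le3Lj$, this gives
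$$|\partial_i^l\psi_L|\le\prod_{k\le l}s_k^{-1}\le(32Lj^2/\delta)^l\le(L\Lambda_{j+1})^l.$$
Consequently
$$\|\psi_L\|_j\le e^L\qquad(j\ge j_0).\tag{11}$$

**Step 4: a finite chain of graphs.** Fix $L$. Since $c<1$, we have $r_J=o(J)$. Hence $(r_J+1)\log\Lambda_{i+1}=o(A^i)$ as $J\to\infty$, uniformly in $i>J$. By (9) we can choose $J>j_0$ with
$$e\int_{|\tau|>\Lambda_{J+1}}|\tau|^{r_J+1}|\hat g|\,d'\tau\le e\sum_{i>J}\varepsilon_i\Lambda_{i+1}^{r_J+1}\le\varepsilon_J.\tag{12}$$

Set
$$G_{j_0}=g_{j_0}+z,\qquad G_j=g_j\quad(j_0<j\le J),\qquad G_{J+1}=g,$$
and put $\Delta_j=G_j-G_{j+1}$. By (5), (9) and (12),
$$\|\Delta_i\|_j\le5\varepsilon_i\qquad(j_0\le i\le j\le J).\tag{13}$$

We may assume $\varepsilon_{j_0}\le\delta_0/4$. By (5), (6) and (12), both $G_j$ and $G_{j+1}$ then satisfy the hypotheses of Lemma 5 for the norm $\|\cdot\|_j$. So do their convex combinations $G_{j+1}+s\Delta_j$.

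**Step 5: iterated expansion.** Start with $U_0(G_{j_0};\psi_L)$. At stage $j=j_0,\dots,J$, apply (4) to each current term $U_\alpha(G_j;\cdot)$, expanding about $G_{j+1}$ with $q=R_j-|\alpha|\ge1$. Set aside the remainders, which have derivative order $R_j$. Pass the other terms, which have order less than $R_j$, to the next stage.

The terms left after stage $J$ vanish by (7). Thus
$$U_0(G_{j_0};\psi_L)=\sum_{j=j_0}^JE_j,$$
where $E_j$ is the sum of the remainders from stage $j$.

These remainders are indexed by multi-indices $\beta_{j_0},\dots,\beta_j$. Their partial orders $l_i=|\beta_{j_0}|+\dots+|\beta_i|$ satisfy
$$l_i<K_i\quad(j_0\le i<j),\qquad l_j=R_j\ge K_j.$$
By Lemma 5, (11) and (13), each remainder has modulus at most
$$\frac{R_j!}{\prod_i\beta_i!}\,(5C_1)^{R_j}\Lambda_{j+1}^{r_j}\,e^L\exp\Big(-\sum_{i=j_0}^jA^i|\beta_i|\Big).$$

Summation by parts gives
$$\begin{aligned}\sum_{i=j_0}^jA^i|\beta_i|&=A^jl_j-\sum_{i=j_0}^{j-1}(A^{i+1}-A^i)l_i\\&\ge A^jK_j-\sum_{i=0}^{j-1}(A^{i+1}-A^i)K_i\\&=\sum_{i=1}^jA^i(K_i-K_{i-1})\ \ge\ \frac{cK_j}{j}\cdot\frac{A^{j+1}-A}{A-1}.\end{aligned}$$
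The last inequality uses concavity: $K_i-K_{i-1}\ge cK_j/j$ for $1\le i\le j$.

The multinomial coefficients sum to at most $(nj)^{R_j}$. Therefore
$$\begin{aligned}\log|E_j|&\le R_j\log(5C_1nj)+L+r_j\frac{bA^{j+1}}{j+1}-\frac{cK_j}{j}\cdot\frac{A^{j+1}-A}{A-1}\\&\le-\frac{K_jA^{j+1}}j\Big(\frac c{A-1}-b-o(1)\Big).\end{aligned}$$
Here $o(1)$ refers to $j\to\infty$. It is uniform in $L$ and $J$, since $L\le K_j$ and $r_j/K_j\le1+(\nu+1)j^{-c}$.

By (8), a sufficiently large $j_0$ gives $|E_j|\le e^{-Lj}$ for $j_0\le j\le J$. Hence
$$|U_0(g_{j_0}+z;\psi_L)|\le\sum_{j\ge1}e^{-Lj}.$$
Letting $L\to\infty$ proves (10), and so Theorem 3. ∎

## 4. Proof of Theorem 1

### 4.1 The hypotheses and part (a)

If $(\xi_1,\dots,\xi_n)\in\mathrm{WF}(\Psi_n)$, then $(-\xi_n,\dots,-\xi_1,\xi_1,\dots,\xi_n)$ lies in the wave front set of the $2n$-point function. The same holds for $\mathrm{WF}_A$ [SVW, Propositions 2.2 and 2.6].

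In the graph description of the microlocal spectrum condition [K, Definition 2.1], consider the largest vertex meeting an edge with nonzero covector. It carries a nonzero sum of causal covectors of one fixed time orientation, and all later vertices carry zero. This proves the implications stated in §1.1.

Now assume (S), and let $T_1,\dots,T_n$ be as in (a). Every component of a covector in $\mathrm{WF}(T_1\otimes\dots\otimes T_n)$ is zero or spacelike. Its negative therefore does not lie in $\mathrm{WF}(\Psi_n)$. So the pairing $\Psi_n(T_1\otimes\dots\otimes T_n)$ is defined, locally by a norm-convergent Fourier integral.

Approximate each $T_j$ in $\mathcal D'_{\mathrm{WF}(T_j)}$ by test functions supported in a prescribed compact neighbourhood of its support [H, Theorem 8.2.3]. The pairings converge in norm by dominated convergence. For tensor products $\mathbf S,\mathbf T$, the hermiticity identity
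$$\langle\Psi_k(\mathbf S),\Psi_{n+1}(T\otimes\mathbf T)\rangle=\langle\Psi_{k+1}(\bar T\otimes\mathbf S),\Psi_n(\mathbf T)\rangle$$
passes to the limit. Since $D_0$ is dense, this identity shows that
$$\Phi(T)\Psi_n(\mathbf T):=\Psi_{n+1}(T\otimes\mathbf T)$$
is well defined on the span of all the $\Psi_n(\mathbf T)$. That span is invariant. Nonzero conormals of a worldline are spacelike, so (a) follows.

The approximation also gives $\Phi(T)a=\lim\Phi(f_l)a$ for $a\in D_0$, with $f_l\to T$ supported near $\operatorname{supp}T$. Hence
$$\mathcal R^\infty(\gamma)\subset\mathcal R(\gamma)\subset\mathcal R(\mathcal E(\gamma)).\tag{14}$$

### 4.2 Propagation of vanishing

An *exterior conormal* of a closed set $Z$ at $q\in Z$ is a covector $df(q)\ne0$, where $f$ is real and $C^2$ near $q$, and $f|_Z$ has a local maximum at $q$. We use the microlocal Holmgren theorem [H, Theorem 8.5.6′]:

> **(H)** If $\zeta$ is an exterior conormal of $\operatorname{supp}u$, then both $\zeta$ and $-\zeta$ belong to $\mathrm{WF}_A(u)$.

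The next lemma is the classical sweeping argument.

**Lemma 6.** *Let $Z$ be closed in a manifold $P$, and let $\mathcal N\subset T^*P$ be a closed cone containing its exterior conormals. Let $c_s:[0,1]\to P$, $0\le s\le1$, be a smooth family of curves with fixed endpoints. Suppose no nonzero covector of $\mathcal N$ annihilates a tangent vector $c_s'$. If $c_0$ avoids $Z$, then every $c_s$ avoids $Z$.*

*Proof.* Suppose not, and let $s_*>0$ be the first parameter at which the curve meets $Z$. Fix a complete Riemannian metric. For $s<s_*$ choose $p_s\in c_s$ and $q_s\in Z$ at minimal distance.

This distance is positive and tends to zero as $s\uparrow s_*$. The endpoints are fixed and lie outside $Z$, so $p_s$ is eventually an interior point. The minimizing geodesic from $p_s$ to $q_s$ is then orthogonal to $c_s$.

At $q_s$, the unit covector $-d\operatorname{dist}(p_s,\cdot)$ is an exterior conormal of $Z$. A subsequential limit is a unit covector in $\mathcal N$ annihilating a tangent vector of $c_{s_*}$. This is a contradiction. ∎

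### 4.3 Part (b)

Suppose $v\in\mathcal H$ is orthogonal to all the vectors in (b). For $n\ge1$, the distribution $u=\langle v,\Psi_n\rangle$ has $\mathrm{WF}_A(u)\subset\mathcal C_n$, which is disjoint from $N^*(\gamma^n)$. By assumption, $u$ is flat on $\gamma^n$.

Since $\kappa(\gamma^n,(p,\dots,p))<1$, Theorem 3 shows that $u$ vanishes on a nonempty open set. Since $\mathcal C_n\cap-\mathcal C_n=\emptyset$, (H) shows that $\operatorname{supp}u$ has no exterior conormal.

A nonempty proper closed subset of a connected manifold always has an exterior conormal: touch it with a small ball from its complement. Hence $u=0$. Thus $v\perp D_0$, and $v=0$.

### 4.4 Part (c)

For a bounded operator $X$ and $k,n\ge0$, define a distribution on $M^k\times M\times M^n$ by
$$F_{k,n}(h_1\otimes f\otimes h_2)=\langle\Psi_{k+1}(\bar f\otimes\bar h_1),X\Psi_n(h_2)\rangle-\langle\Psi_k(\bar h_1),X\Psi_{n+1}(f\otimes h_2)\rangle.$$
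The operator $X$ weakly commutes with $\Phi(T)$ exactly when all the numbers $F_{k,n}(h_1\otimes T\otimes h_2)$ vanish.

Localize with product cutoffs and apply Cauchy–Schwarz to the Fourier transforms, as in [SVW, Proposition 2.6]. By (A), a covector $(\eta,\xi,\zeta)$ in the analytic wave front set of the first term satisfies
$$-(\xi,\eta)\in\mathcal C_{k+1}\cup0,\qquad\zeta\in\mathcal C_n\cup0.$$
For the second term the conditions are
$$-\eta\in\mathcal C_k\cup0,\qquad(\xi,\zeta)\in\mathcal C_{n+1}\cup0.$$
So every $(\eta,\xi,\zeta)\in\mathrm{WF}_A(F_{k,n})$ satisfies
$$-\eta\in\mathcal C_k\cup0,\qquad\zeta\in\mathcal C_n\cup0,\qquad\text{and $\xi$ is causal if }\eta=0,\ \zeta=0.\tag{15}$$

By (H), every exterior conormal of $\operatorname{supp}F_{k,n}$ has the form $(0,\xi,0)$ with $\xi$ causal. A nonzero causal covector never annihilates a timelike vector. Apply Lemma 6 to curves $\{y\}\times\gamma_s\times\{y'\}$, where $\gamma_s$ is a timelike deformation of a compact subarc of $\gamma$. For **any** worldline we obtain
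$$F_{k,n}=0\text{ near }M^k\times\gamma\times M^n\quad\Longrightarrow\quad F_{k,n}=0\text{ on }M^k\times\mathcal E(\gamma)\times M^n.\tag{16}$$

If $X$ weakly commutes with the fields in an open set $O\supset\gamma$, the hypothesis of (16) holds. Taking commutants gives $\mathcal R(\mathcal E(\gamma))\subset\mathcal R(O)$. This recovers the timelike tube identity of [SW1]:
$$\mathcal R(\gamma)=\mathcal R(\mathcal E(\gamma))\quad\text{for every worldline.}\tag{17}$$

Now suppose $\kappa(\gamma,p)<1$ everywhere, and assume only that $X$ weakly commutes with $\Phi(T)$ for $T\in\mathfrak D(\gamma)$. Then $F_{k,n}$ is flat on $S=M^k\times\gamma\times M^n$. The nonzero conormals of $S$ are $(0,\xi,0)$ with $\xi$ spacelike, so by (15) they avoid $\mathrm{WF}_A(F_{k,n})$. Also $\kappa(S,\cdot)<1$ everywhere.

Theorem 3 therefore supplies the hypothesis of (16). Hence $X$ weakly commutes with all fields in $\mathcal E(\gamma)$. Taking commutants gives $\mathcal R(\mathcal E(\gamma))\subset\mathcal R^\infty(\gamma)$. Together with (14), this proves (c). ∎

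## 5. Proof of Theorem 4

We first construct $f(t,x)=u(t,x,0)$. Each new oscillation of the curve lets us raise the order of vanishing by one, using a small correction that extends to a solution of the equation.

### 5.1 The curve

We have $\log\lambda_N/\log\lambda_{N+1}=1-(1+o(1))/\log N$. Thus $a_N=\lambda_N^{-k_N}$ with $k_N\sim N/\log N$, and $g_*$ is smooth.

For large $k$, let $N(k)$ be the largest $N$ with $k_N\le k+1$. Then $N(k)/\log N(k)\le(1+o(1))k$, and
$$\|g_*\|_{C^k}\le N(k)\lambda_{N(k)}^k+\sum_{N>N_0}\lambda_N^{-1}.$$
It follows that $\kappa(g_*)\le1$.

Fix $N_0$ so large that $e\sum_{N>N_0}a_N\lambda_N\le1/10$. Then $\gamma_*$ is timelike. In this section $g_N$ denotes the partial sum of (1) through index $N$. For complex $t$ with $|\operatorname{Im}t|\le1/\lambda_N$,
$$|g_N(t)|\le\tfrac1{10},\qquad|g_N'(t)|\le\tfrac1{10},\qquad|\operatorname{Im}g_N(t)|\le\tfrac1{10}|\operatorname{Im}t|.\tag{18}$$
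Put
$$\Sigma_N=\{(t,x)\in\mathbb C^2:\ |\operatorname{Im}t|,|\operatorname{Im}x|<1/\lambda_N,\ |\operatorname{Re}x|<1/2\}.$$
All functions of $t$ below are $2\pi$-periodic.

### 5.2 Raising the order of vanishing

**Lemma 7.** *Let $N$ be sufficiently large and put $\lambda=\lambda_{N+1}$. Suppose $F$ is holomorphic on $\Sigma_N$, satisfies $|F|\le2$, and vanishes to order at least $N$ on $x=g_N(t)$. Then there are functions $Q$ and $P$, holomorphic for $|\operatorname{Im}t|<1/\lambda$ and $x\in\mathbb C$, such that:*

1. *$F+Q-P$ vanishes to order at least $N+1$ on $x=g_{N+1}(t)$.*
2. *$|Q|\le\lambda^{3-\sqrt N}(1+|x|)^{-2}$ when $|\operatorname{Im}t|,|\operatorname{Im}x|<1/\lambda$. The Fourier spectrum of $Q$ on $\mathbb R^2$ lies in $\{|\tau|\ge\lambda/2,\ |\xi|\le\lambda/4\}$.*
3. *$P=\sum_{l=0}^NP_l(t)x^l$, with $|P_l(t)|\le\lambda^{-N}$.*

*Proof.* Write $a=a_{N+1}$, $\mu=\lambda^{1-1/N}$ and $z=x-g_N(t)$. Then $x-g_{N+1}(t)=z-a\cos\lambda t$. The letter $C$ denotes absolute constants. For large $N$,
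$$C^{N^2}\le\lambda,\qquad4\lambda_N\le\mu,\qquad3N^2\mu\le\lambda/4,\qquad a\le\lambda^{-5},\qquad e^{-\lambda/(2\mu)}\le\lambda^{-4N}.\tag{19}$$
We build $Q$ from three factors.

*A Taylor polynomial.* By (18) and Cauchy's inequalities,
$$F=\sum_{l\ge N}c_l(t)z^l,\qquad|c_l(t)|\le2(2\lambda_N)^l\quad\text{for }|\operatorname{Im}t|<1/\lambda_N.$$
Put $w=\sum_{l=0}^{N-1}c_{N+l}(t)z^l$. Then $F-z^Nw=O(z^{2N})$ at $z=0$, and
$$|w|\le2(2\lambda_N)^N(1+\mu|z|)^N.\tag{20}$$

*A factor of mean zero.* Let
$$B(\theta)=2\sum_{l=1}^{N+1}l\sin(l\pi/2)\cos l\theta.$$
For any polynomial $p$ of degree at most $N+1$, the mean of $p(\cos\theta)B(\theta)$ over a period is $p'(0)$. To see this, check it on the Chebyshev polynomials $p(\cos\theta)=\cos l\theta$, for which $p'(0)=l\sin(l\pi/2)$.

Taking $p(s)=(z-as)^{N+1}$ shows that
$$H(z,\theta)=-\frac{(z-a\cos\theta)^{N+1}B(\theta)}{(N+1)a}-z^N$$
has mean zero in $\theta$. Therefore $H=\sum_{0<|l|\le2N+2}H_l(z)e^{il\theta}$, with polynomials $H_l$ satisfying
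$$|H_l(z)|\le\frac{N+3}a(|z|+a)^{N+1}\le\frac{N+3}{a\mu^{N}}(1+\mu|z|)^{N+1}.\tag{21}$$

*A band-limited cutoff.* Let
$$\eta(\zeta)=1-\big(1-(\sin\zeta/\zeta)^{3N}\big)^N.$$
Its spectrum lies in $[-3N^2,3N^2]$, and $1-\eta(\zeta)=O(\zeta^{2N})$ at zero. Moreover,
$$|\eta(\zeta)|\le C^{N^2}(1+|\zeta|)^{-3N}\qquad(|\operatorname{Im}\zeta|\le1).\tag{22}$$

*Definition of $Q$.* Put
$$q=\eta(\mu z)\,w\,H(z,\lambda t)=\sum_{0<|l|\le2N+2}q_l(t,x)e^{il\lambda t},\qquad q_l=\eta(\mu z)\,w\,H_l(z).$$
If $|\operatorname{Im}t|\le1/\mu$ and $|\operatorname{Im}x|\le1/(2\mu)$, then $|\operatorname{Im}\mu z|\le1$ by (18). The definition of $a$ gives $\lambda_N^Na^{-1}\mu^{-N}=\lambda^{1-\sqrt N}$. On this set, (19)–(22) therefore imply
$$|q_l|\le\lambda^{2-\sqrt N}(1+|x|)^{-2}.\tag{23}$$

Let $q^\flat$ be the sum of the Fourier modes $e^{i\tau t}$ of $q$ with $|\tau|<\lambda/2$. Since $l\ne0$, these modes come from modes of $q_l$ with frequency of modulus greater than $\lambda/2$. Shifting the $t$-contour by $1/\mu$ gains a factor $e^{-\lambda/(2\mu)}$ over (23). There are at most $(\lambda+1)(4N+4)$ such terms, so
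$$|q^\flat|\le\lambda^{-3N}(1+|x|)^{-2}\qquad(|\operatorname{Im}t|,|\operatorname{Im}x|<1/\lambda).\tag{24}$$

Set $Q=q-q^\flat$. On $|\operatorname{Im}t|<1/\lambda$ we have $|e^{il\lambda t}|\le e^{2N+2}$, so (23) and (24) give the bound in 2. The $x$-spectrum lies in $|\xi|\le3N^2\mu\le\lambda/4$, because real translations and multiplication by polynomials do not enlarge a spectrum. This proves 2.

*Definition of $P$.* Put $Y=F-\eta(\mu z)z^Nw$. Then
$$F+Q=Y-q^\flat+\eta(\mu z)\,w\,\big(z^N+H(z,\lambda t)\big).$$
The last term is divisible by $(x-g_{N+1}(t))^{N+1}$. Let $P$ be the Taylor polynomial of degree $N$ in $x$ of $Y-q^\flat$ at $x=g_{N+1}(t)$. Then 1 holds.

The function $Y$ vanishes to order at least $2N$ at $z=0$. On $|z|\le1/\mu$ it is bounded by $C^{N^2}$. Schwarz's lemma gives $|Y|\le C^{N^2}(\mu|z|)^{2N}$ there.

For $|\operatorname{Im}t|<1/\lambda$, the disc $|z-a\cos\lambda t|\le a$ lies in $|z|\le3a\le1/\mu$. So the Taylor coefficients of $Y$ of order at most $N$ at its centre are bounded by
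$$C^{N^2}(3\mu a)^{2N}a^{-N}\le\lambda^{-2N}.$$
For $q^\flat$, use (24) on the disc of radius $1/(2\lambda)$ about $g_{N+1}(t)$. Its coefficients of order at most $N$ are bounded by $2^N\lambda^{-2N}$.

Since $|g_{N+1}|\le1$, re-expansion in powers of $x$ costs at most a factor $(N+1)2^N$. This proves 3. ∎

### 5.3 Iteration

Choose a large $N_1$ and start with $F_{N_1}=(x-g_{N_1}(t))^{N_1}$. This function is bounded by $1$ on $\Sigma_{N_1}$. Use Lemma 7 to define
$$F_{N+1}=F_N+Q^{(N)}-P^{(N)}\qquad(N\ge N_1).$$
On $\Sigma_{N+1}$ the increment is bounded by $2\lambda_{N+1}^{3-\sqrt N}$. For large $N_1$,
$$\sum_{N\ge N_1}2\lambda_{N+1}^{3-\sqrt N}\le1/\lambda_{N_1}.\tag{25}$$
Hence $|F_N|\le2$ on $\Sigma_N$ at every stage, and the construction continues indefinitely.

### 5.4 Extension to solutions

Let $K(y,s)=\cos(y\sqrt s)$. This function is entire in $s$ and even in $y$. It satisfies $\partial_y^2K=-sK$ and $K(0,s)=1$. Write $\lambda=\lambda_{N+1}$, and take $N_1$ large enough that $\lambda\ge4m$ for $N\geq N_1$.

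*Extension of $Q^{(N)}$.* Multiply its Fourier transform by $K(y,\tau^2-\xi^2-m^2)$. The square root is real on its spectrum, and has modulus at most $|\tau|$. By Lemma 7, the Fourier transform, for $\tau\in\mathbb Z$ and $|\xi|\le\lambda/4$, is bounded by $C\lambda^{3-\sqrt N}e^{-|\tau|/\lambda}$. We obtain a solution of the Klein–Gordon equation with $C^k(\mathbb R^3)$ norm at most
$$C_k\lambda^{k+5-\sqrt N}.\tag{26}$$

*Extension of $P^{(N)}$.* Write $P^{(N)}=\sum_{\tau\in\mathbb Z}e^{i\tau t}p_\tau(x)$. Each $p_\tau$ has degree at most $N$ and coefficients bounded by $\lambda^{-N}e^{-|\tau|/\lambda}$. Use the extension
$$\sum_\tau e^{i\tau t}\sum_{0\le r\le N/2}\frac{\partial_s^rK(y,\tau^2-m^2)}{r!}\,\partial_x^{2r}p_\tau(x).\tag{27}$$
The inner sum is $K(y,\tau^2-m^2+\partial_x^2)p_\tau$, so each mode solves the equation.

On $|s-(\tau^2-m^2)|\le1$ we have $|\operatorname{Im}\sqrt s|\le m+1$ and $|\sqrt s|\le|\tau|+m+1$. Cauchy's inequalities give
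$$\frac{|\partial_y^k\partial_s^rK(y,\tau^2-m^2)|}{r!}\le(|\tau|+m+1)^ke^{(m+1)|y|}.$$
Thus, on $|x|,|y|\le\rho$, the $C^k$ norm of (27) is at most
$$C_{k,\rho,m}^N\,N!\,\lambda^{k+1-N}.\tag{28}$$
Formula (27), now with finitely many modes, also extends $F_{N_1}$.

For fixed $k$ and $\rho$, the bounds (26) and (28) are summable in $N$. The extensions of the $F_N$ therefore converge in $C^\infty(\mathbb R^3)$ to a solution $u$ that is even in $y$. Its trace $f=u|_{y=0}$ is the $C^\infty$ limit of the $F_N$.

### 5.5 Flatness and nontriviality

We have $\partial_x^lF_N(t,g_N(t))=0$ for $N>l$. Passing to the limit gives $\partial_x^lf(t,g_*(t))=0$ for all $l$. Differentiating these identities along the curve shows inductively that all derivatives of $f$ vanish there.

The odd $y$-derivatives of $u$ vanish at $y=0$, and
$$\partial_y^{2r}u|_{y=0}=(\partial_t^2-\partial_x^2+m^2)^rf.$$
Hence $u$ is flat on $\gamma_*$.

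Finally, put $\rho_0=|x_0-g_*(t_0)|>0$. For large $N_1$, (25) gives
$$|\operatorname{Re}u(t_0,x_0,0)|\ge(\rho_0/2)^{N_1}-1/\lambda_{N_1}>0.$$
Taking the real part of $u$ proves Theorem 4. ∎

## 6. Proof of Theorem 2

The Minkowski vacuum satisfies (A). Let $\sigma$ be a nonempty bounded open subarc of $\gamma_*$. The open set $\mathcal E(\sigma)$ contains a point $q=(t_0,x_0,0,\dots,0)$ with $|x_0|<1/2$ and $x_0\ne g_*(t_0)$. Take $u$ from Theorem 4, independent of any further spatial coordinates.

Cut off the Cauchy data of $u$ outside a large ball whose domain of dependence contains $\bar\sigma\cup\{q\}$ in its interior. By finite propagation speed, we obtain a real smooth solution $v$ with compactly supported Cauchy data, flat on $\sigma$, with $v(q)\ne0$.

Every such solution is the causal propagator applied to a real test function (see [K, §7]). Write $v(f)=\int vf$. The canonical commutation relations then provide a Weyl operator $W$ such that
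$$\langle\Phi(\bar f)a,Wb\rangle-\langle a,W\Phi(f)b\rangle=v(f)\langle a,Wb\rangle\qquad(a,b\in D_0),\tag{29}$$
$$W^*e^{i\Phi(f)}W=e^{iv(f)}e^{i\Phi(f)}\qquad(f\text{ real}).\tag{30}$$

Let $f\to T\in\mathfrak D(\sigma)$ as in §4.1. The right side of (29) tends to $T(v)\langle a,Wb\rangle$, which is zero by flatness. Thus $W$ lies in the weak commutant of the worldline fields. By definition, it commutes with every element of $\mathcal R^\infty(\sigma)$.

Since $v(q)\neq0$, we can choose a real $f\in C_c^\infty(\mathcal E(\sigma))$ with $v(f)=\pi$. The free field operator $\Phi(f)$ is essentially self-adjoint on $D_0$. Any bounded operator weakly commuting with it therefore commutes with $e^{i\Phi(f)}$. Using (17), we get
$$e^{i\Phi(f)}\in\mathcal R(\mathcal E(\sigma))=\mathcal R(\sigma).$$
By (30), this unitary anticommutes with $W$, so it does not belong to $\mathcal R^\infty(\sigma)$. This proves the strict inclusion.

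Section 5.1 gives $\kappa(\gamma_*,p)\le1$ at every point. If the inequality were strict at some point, it would be strict on a bounded open subarc. Theorem 1(c) would then contradict the strict inclusion just proved. Hence $\kappa(\gamma_*,p)=1$ everywhere. ∎

**Remark.** Theorem 3 also fails at $\kappa=1$. The solutions in Theorem 4 have only null covectors in their analytic wave front sets [H, Theorem 8.6.1]. If each vanished near $\gamma_*$, then (H) and Lemma 6 would make all of them vanish on $\mathcal E(\gamma_*)$. This contradicts Theorem 4 for $x_0$ close to $g_*(t_0)$.

## References

[BZ] M. S. Baouendi and E. C. Zachmanoglou, *Unique continuation theorems for solutions of partial differential equations*, Bull. Amer. Math. Soc. 83 (1977), 1045–1048.

[B1] J. Boman, *A local vanishing theorem for distributions*, C. R. Acad. Sci. Paris Sér. I Math. 315 (1992), 1231–1234.

[B2] J. Boman, *Microlocal quasianalyticity for distributions and ultradistributions*, Publ. RIMS Kyoto Univ. 31 (1995), 1079–1095.

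[Bor] H.-J. Borchers, *Field operators as $C^\infty$ functions in spacelike directions*, Nuovo Cimento 33 (1964), 1600–1613.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[K] M. Keyl, *Quantum fields on timelike curves*, arXiv:math-ph/0012024.

[St] A. Strohmaier, *On the local structure of the Klein–Gordon field on curved spacetimes*, arXiv:math-ph/0008043.

[SVW] A. Strohmaier, R. Verch and M. Wollenberg, *Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh–Schlieder theorems*, arXiv:math-ph/0202003.

[SW1] A. Strohmaier and E. Witten, *Analytic states in quantum field theory on curved spacetimes*, arXiv:2302.02709.

[SW2] A. Strohmaier and E. Witten, *The timelike tube theorem in curved spacetime*, arXiv:2303.16380.

[W] E. Witten, *Algebras, regions, and observers*, arXiv:2303.02837.
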